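\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rr}{\vec{r}}
\newcommand{\nn}{\hat{n}}
\newcommand{\dd}{\hat{d}}
\newcommand{\ee}{\hat{e}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{Sharp diffraction limit for the delay of Raman-matched laser pulses
in a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the longest group delay that $N$ three-level atoms in free space
can impose on a resonant probe under electromagnetically induced transparency
(EIT), and the density profile that produces it. From the vector wave
equation, without the paraxial approximation, we prove that every cloud and
every probe incident from one side obey
$\tau<\tau_*=(3\gamma/2\Omega^2)(N\bar\rho\lambda^3/\pi)^{1/2}$. Here
$\bar\rho$ is the mean density, $\lambda$ and $\gamma$ are the wavelength and
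radiative rate of the probe transition, and $\Omega$ is the pump Rabi
frequency. For arbitrary illumination the limit is $\sqrt{3/2}\,\tau_*$.
Neither constant can be improved. An interacting condensate approaches
$\tau_*$ when its trap has the shape of a Gaussian probe beam. Sharp edges are
optimal when the peak density is prescribed instead of the mean.
\end{abstract}

\section{Introduction}

Since light was slowed to 17 m/s in ultracold sodium \cite{hau}, trapped atoms
under EIT \cite{eit} have served as optical delay lines and memories. A
trapped cloud is small and inhomogeneous, so its delay depends on how the
atoms are distributed. Morigi and Agarwal \cite{morigi} averaged the local
group velocity over an ideal Bose gas. M\"ustecapl{\i}o\u{g}lu and You
\cite{my} included atom-atom interaction and concluded that the sharp edged
profile of an interacting Bose-Einstein condensate (BEC) favors slow light.
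Their simulations gave $\langle v_g\rangle\approx v_g(0)/0.6$ for the averaged
group velocity, and showed little diffraction in the geometry of
Ref.~\cite{hau}.

This raises the question of which profile is best. A one dimensional theory
has no answer, since it predicts an unlimited delay when the same atoms are
drawn into an ever thinner needle. Later work treated waveguiding away from
resonance \cite{veng,tarhan} and the effect of trap curvature on dispersion
\cite{sefi}. Zeuthen {\it et al.} \cite{zeuthen} solved the paraxial storage
problem for a cloud of given shape in terms of its optical depth and Fresnel
number. Related couplings have been optimized over the dimensions of Gaussian
clouds and beams \cite{baragiola,kurko}. General delay limits are known for
one dimensional structures \cite{dmiller}, and scaling laws for collective
decay were recently established for arrays and for clouds of prescribed shape
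\cite{mok,rusconi}. The familiar rule that the Fresnel number should be of
order one suggests a best delay proportional to $\sqrt N$ at fixed density. To
our knowledge, neither the optimum over all clouds and beams nor the optimal
profile has been found.

In this article we obtain both. For a density $\rho(\rr)$ let
$N=\int\rho\,d^3r$ and $\bar\rho=N^{-1}\int\rho^2d^3r$. Fixing these two
numbers amounts to fixing the atom number and the interaction energy of a
condensate. We prove that the resonant group delay satisfies
\begin{equation}\label{main}
\tau<\tau_*\equiv\frac{3\gamma}{2\Omega^2}
\sqrt{\frac{N\bar\rho\lambda^3}{\pi}}
\end{equation}
for every {\it one-sided} probe, meaning one whose wave vectors lie in a
hemisphere. Its aperture, wave front and polarization are otherwise arbitrary.
With no restriction on the probe, $\tau<\sqrt{3/2}\,\tau_*$. Both limits are
approached as $N/\bar\rho\lambda^3\to\infty$.

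The proof rests on a sharp bound for the integral of the squared intensity
over all space. Such bounds are known for scalar waves. For the paraxial
equation the maximizers are Gaussian beams \cite{foschi07,hz}, whereas for the
Helmholtz equation Foschi \cite{foschi15} showed that an isotropic focus gives
twice the paraxial value. Neither result settles the electromagnetic problem.
We show that, for the field seen by a transition dipole, transversality
removes the whole advantage of tight focusing.

Section 2 expresses the delay as an overlap of density and intensity. The
limit (\ref{main}) is proved in Sec.~3, and Sec.~4 constructs the condensates
that approach it. Section 5 compares common profiles, returns to the
parameters of Ref.~\cite{my}, and includes finite pulse duration and loss. We
conclude in Sec.~6.

\section{Group delay in a Raman-matched EIT medium}

We consider $\Lambda$-type atoms prepared in level $|1\rangle$. A weak probe
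with detuning $\Delta$ drives the $|1\rangle\to|3\rangle$ transition. Its
dipole moment is $d_{31}\dd$, where $\dd$ is a fixed complex unit vector, so
the transition may be linear, circular or elliptical. A uniform resonant pump
couples $|3\rangle$ to $|2\rangle$. The density is any bounded function of
bounded support. Clouds with tails follow by taking limits.

We use the standard coarse grained linear response \cite{eit,my}. In Gaussian
units the probe obeys
\begin{equation}\label{wave}
\vec\nabla\times\vec\nabla\times\vec E-k^2\vec E
=2kb\,\nu(\Delta)\,\rho(\rr)\,\dd\,(\dd^*\cdot\vec E),
\end{equation}
with
\begin{equation}\label{nu}
\frac{1}{\nu(\Delta)}=\frac{1}{\Delta+i\Gamma_{21}}
-\frac{4(\Delta+i\Gamma_{31})}{\Omega^2},\qquad
b=\frac{8\pi k d_{31}^2}{\hbar\Omega^2}=\frac{6\pi\gamma}{k^2\Omega^2}.
\end{equation}
Here $\Gamma_{31}>0$ and $\Gamma_{21}\ge0$ are the optical and Raman
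decoherence rates, and $\gamma=4k^3d_{31}^2/3\hbar$. We hold $k=2\pi/\lambda$
constant over the pulse spectrum, which neglects the vacuum transit time. The
usual local group velocity is then $v_g(\rr)=1/b\rho(\rr)$.

Any incident probe is a superposition of plane waves with directions $\nn$,
\begin{equation}\label{inc}
\vec E_a(\rr)=\frac{k}{2\pi}\int d\nn\;\vec a(\nn)\,e^{ik\nn\cdot\rr},\qquad
\nn\cdot\vec a=0,\qquad \int d\nn\,|\vec a|^2=1 .
\end{equation}
The normalization fixes the incident power. For a paraxial beam it reads
$\int|\vec E_a|^2d^2r_\perp=1$. We write $u=\dd^*\cdot\vec E_a$ and $I=|u|^2$,
and define an operator $W$ by $Wa=\sqrt{b\rho}\,u$.

The outgoing Green tensor $G=(1+k^{-2}\vec\nabla\vec\nabla)e^{ikr}/4\pi r$ has
the imaginary part
$(k/16\pi^2)\int d\nn\,(1-\nn\nn)e^{ik\nn\cdot\rr}$. The bounded operator $K$
with kernel
$2kb\sqrt{\rho(\rr)\rho(\rr\,')}\;\dd^*\cdot G(\rr-\rr\,')\cdot\dd$ therefore
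satisfies
\begin{equation}\label{imk}
(K-K^\dagger)/2i=\tfrac12WW^\dagger .
\end{equation}
In terms of $\Psi=\nu\sqrt{b\rho}\;\dd^*\cdot\vec E$, the integral form of
Eq.~(\ref{wave}) is
\begin{equation}\label{ls}
(\nu^{-1}-K)\Psi=Wa .
\end{equation}
For $\im\Delta\ge0$ we have $\im\nu^{-1}\le-4\Gamma_{31}/\Omega^2$. Together
with Eq.~(\ref{imk}), this makes $\nu^{-1}-K$ invertible.

Far from the cloud, the outgoing part of $\vec E_a$ is $-i\vec a\,e^{ikr}/r$
and the scattered field is $(W^\dagger\Psi)e^{ikr}/r$. The outgoing amplitude
is thus $Sa$, where
\begin{equation}\label{smat}
S(\Delta)=1+iW^\dagger(\nu^{-1}-K)^{-1}W .
\end{equation}
This includes diffraction, reflection at the edges and multiple scattering to
all orders.

For ideal EIT ($\Gamma_{21}=0$) we have $\nu=\Delta+O(\Delta^2)$, and hence
$S=1+i\Delta W^\dagger W+O(\Delta^2)$. The Wigner-Smith delay operator
$-iS^\dagger dS/d\Delta$ \cite{smith} equals $W^\dagger W$ on resonance. The
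amplitude transmitted into the probe mode is
$T(\Delta)=\langle a,Sa\rangle=e^{i\Delta\tau}+O(\Delta^2)$, with
\begin{equation}\label{tau}
\tau=\|Wa\|^2=b\int d^3r\,\rho(\rr)\,I(\rr).
\end{equation}
This is the group delay studied below. It is the average of $1/v_g(\rr)$
weighted by the intensity that the probe would have in vacuum, and it needs no
assumption that $\rho$ varies slowly. We restore $\Gamma_{21}$ in Sec.~5.3.

\section{Diffraction limit for the delay time}

The Schwarz inequality applied to Eq.~(\ref{tau}) gives
\begin{equation}\label{cs}
\tau^2\le b^2N\bar\rho\int d^3r\,|u|^4 .
\end{equation}
Since $\tau_*=b\sqrt{kN\bar\rho/2}$, both limits follow if we show that
\begin{equation}\label{l4}
\int d^3r\,|u|^4<
\begin{cases}
k/2 & \text{for one-sided probes},\\
3k/4 & \text{for all probes}.
\end{cases}
\end{equation}
Because $\vec a$ is transverse, we can write
\begin{equation}
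\dd^*\cdot\vec a=\sqrt{w}\,g,\qquad w(\nn)=1-|\dd\cdot\nn|^2,\qquad
|g|\le|\vec a| .
\end{equation}
If the dipole pattern $w$ is replaced by 1, the best constant for all probes
is $k$ \cite{foschi15}. The value $k/2$ is the best paraxial constant
\cite{foschi07,hz}. The factor $3/2$ for two opposite narrow beams is known
from Refs.~\cite{christ,fls}.

\subsection{Reduction to standing waves}

Consider a real wave
$F=(k/2\pi)\int d\nn\sqrt w\,f\,e^{ik\nn\cdot\rr}$ with $f(-\nn)=f^*(\nn)$.
Its angular power $P=|f|^2$ is even. We shall prove
\begin{equation}\label{real}
\int d^3r\,F^4\le\frac{3k}{4}\iint d\nn_1d\nn_2\,P_1P_2
\left[1-\frac{|\nn_1\times\nn_2|^2}{320}\right],
\end{equation}
where a subscript $j$ means evaluation at $\nn_j$. In particular,
$\int F^4d^3r<(3k/4)\|f\|^4$ for $f\ne0$.

To deduce Eq.~(\ref{l4}), take $F_\alpha=\sqrt2\re(e^{i\alpha}u)$. Its
amplitude is
\[
f_\alpha(\nn)=[e^{i\alpha}g(\nn)+e^{-i\alpha}g^*(-\nn)]/\sqrt2 .
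\]
For a one-sided probe the two terms do not overlap, so
$\|f_\alpha\|=\|g\|\le1$. The average of $F_\alpha^4$ over $\alpha$ is
$\frac32|u|^4$, and the first line of Eq.~(\ref{l4}) follows. For a general
probe,
\[
|u|^2=\tfrac12(F_0^2+F_{\pi/2}^2),\qquad
\|f_0\|^2+\|f_{\pi/2}\|^2=2\|g\|^2 ,
\]
and the triangle inequality in $L^2$ gives the second line.

\subsection{Four-wave geometry}

It suffices to prove Eq.~(\ref{real}) for continuous $f$, since the general
case follows by approximation and Fatou's lemma. Parseval's theorem gives
\begin{equation}\label{four}
\int d^3r\,F^4\le\frac{k}{2\pi}\int d\Sigma\prod_{j=1}^4\sqrt{w_jP_j},
\qquad
d\Sigma=\delta\Big(\sum_{j=1}^4\nn_j\Big)\prod_{j=1}^4d\nn_j .
\end{equation}
Let $x_j=|\nn_1+\nn_{j+1}|^2/4$ for $j=1,2,3$. Expanding
$|\nn_2+\nn_3+\nn_4+3\nn_1|^2$ is not needed here: the constraint gives
$\nn_1\cdot(\nn_2+\nn_3+\nn_4)=-1$ directly, and so $x_1+x_2+x_3=1$. Foschi
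\cite{foschi15} used this identity to share the integral among the three
pairings of the waves, with weights $x_j$. We need a weight that vanishes
faster for nearly opposite directions, and choose
\begin{equation}\label{phi}
\phi=x_1^2\,(3-2x_1+6x_2x_3)\ge0 .
\end{equation}
Its three cyclic permutations add up to one. Indeed, with
$\sigma=x_1x_2+x_2x_3+x_3x_1$ we have $\sum x_j^2=1-2\sigma$ and
$\sum x_j^3=1-3\sigma+3x_1x_2x_3$.

The integrand in Eq.~(\ref{four}) is symmetric in the four waves, so we may
insert the factor $3\phi$. Next we use
\[
\prod_j\sqrt{w_jP_j}\le\tfrac12(P_1P_2w_3w_4+P_3P_4w_1w_2).
\]
The two terms contribute equally, because $\phi$ is unchanged by the exchange
$(\nn_1,\nn_2)\leftrightarrow(\nn_3,\nn_4)$.

For given $\nn_1,\nn_2$, choose an orthonormal frame $\ee_1,\ee_2,\ee_3$ with
\begin{equation}
\nn_{1,2}=c\,\ee_1\pm s\,\ee_2,\qquad c,s\ge0,\qquad x=c^2,\quad y=s^2=1-x .
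\end{equation}
The delta function forces $\nn_{3,4}=-c\,\ee_1\pm s\,\ee$, where
$\ee=\ee_2\cos\varphi+\ee_3\sin\varphi$. The integral over $\nn_3$ and $\nn_4$
is uniform in $\varphi$, with total weight
$\int d\nn_3\,2\delta(|\nn_3+2c\ee_1|^2-1)=\pi/c$. Hence
\begin{equation}\label{pair}
\int d^3r\,F^4\le\frac{3k}{2}\iint d\nn_1d\nn_2\,P_1P_2\,
\frac{\langle\phi\,w_3w_4\rangle_\varphi}{c}.
\end{equation}
In these variables $x_1=x$ and $x_{2,3}=y(1\pm\cos\varphi)/2$, so that
\begin{equation}
\phi=x^2\left(1+2y+\tfrac32y^2\sin^2\varphi\right).
\end{equation}

Put $D_j=|\dd\cdot\ee_j|^2$ and $\ee'=\ee_1\times\ee$. Then
$(w_3+w_4)/2=yD_1+x|\dd\cdot\ee|^2+|\dd\cdot\ee'|^2$, which is a weighted mean
of $y$, $x$ and $1$. By convexity,
\begin{equation}
w_3w_4\le\Big(\frac{w_3+w_4}{2}\Big)^2
\le y^2D_1+x^2|\dd\cdot\ee|^2+|\dd\cdot\ee'|^2 .
\end{equation}
Terms odd in $\varphi$ average to zero. We obtain
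$\langle\phi\,w_3w_4\rangle_\varphi/c\le\sum_jD_jA_j$, with
\begin{align}
A_1&=c^3y^2\left(1+2y+\tfrac34y^2\right),\nonumber\\
A_2&=c^3\left[\tfrac12(1+2y)(1+x^2)+\tfrac{3}{16}y^2(3+x^2)\right],
\label{As}\\
A_3&=c^3\left[\tfrac12(1+2y)(1+x^2)+\tfrac{3}{16}y^2(1+3x^2)\right].\nonumber
\end{align}

Since $P$ is even, the kernel may be averaged with its value at $-\nn_2$. This
reflection exchanges $c$ with $s$ and $D_1$ with $D_2$. We denote the exchange
of $c$ and $s$ by a tilde. We also add to the right side of Eq.~(\ref{pair})
the nonnegative quantity
\begin{equation}
\frac{3k}{4}\Big|\int d\nn\,P\,(\dd\cdot\nn)\,\nn\Big|^2
=\frac{3k}{4}\iint d\nn_1d\nn_2\,P_1P_2\,(x-y)(xD_1-yD_2).
\end{equation}
The result is
\begin{equation}\label{Bform}
\int d^3r\,F^4\le\frac{3k}{4}\iint d\nn_1d\nn_2\,P_1P_2\sum_jD_jB_j,
\end{equation}
where
\begin{equation}
B_2=A_2+\tilde A_1-y(x-y),\qquad B_1=\tilde B_2,\qquad B_3=A_3+\tilde A_3 .
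\end{equation}
Now $\sum D_j=1$ and $|\nn_1\times\nn_2|^2=4xy$. Equation (\ref{real}) is
therefore proved once we show that $B_2$ and $B_3$ are at most $1-xy/80$ for
$0\le x\le1$.

\subsection{Bounds on the angular kernels}

We begin with $B_2$. Since $1+y(x-y)=x(1+2y)$, Eq.~(\ref{As}) gives
\begin{align}
1-B_2={}&x(1+2y)\left[1-\tfrac12c(1+x^2)\right]\nonumber\\
&-xy\left[\tfrac{3}{16}cy(3+x^2)+s\left(x+2x^2+\tfrac34x^3\right)\right].
\label{B2}
\end{align}
From $c\le(1+x)/2$, the first bracket is at least $y(3+2x+x^2)/4$. The first
line is then at least $xy(9-x^2-2x^3)/4\ge\frac32xy$. The function
$s(1-s^2)^j$ is largest at $s^2=1/(2j+1)$, which gives
\[
sx<\tfrac25,\qquad sx^2<\tfrac3{10},\qquad sx^3<\tfrac14,
\]
and likewise $cy<\frac25$. The second bracket is thus below
$\frac3{10}+\frac25+\frac35+\frac3{16}=\frac{119}{80}$. It follows that
$1-B_2\ge xy/80$.

For $B_3$ we expand
\[
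16A_3=27c^3-22c^5+36c^7-34c^9+9c^{11}.
\]
Let $p=cs\le\frac12$. The sums $m_j=c^j+s^j$ satisfy $m_1=\sqrt{1+2p}$,
$m_3=(1-p)m_1$ and $m_{j+2}=m_j-p^2m_{j-2}$. Hence
\begin{equation}
16B_3=\sqrt{1+2p}\,\left(16-16p+16p^2-5p^3-7p^4-9p^5\right).
\end{equation}
The polynomial is positive because $B_3$ is. Squaring shows that
$\sqrt{1+2p}\le1+p-p^2/3$ for $p\le\frac12$, and so
\begin{equation}
B_3\le1-\frac{p^2}{48}\left(16-49p+52p^2+43p^3+20p^4-9p^5\right).
\end{equation}
The first three terms in the parentheses sum to at least $16-49^2/208>4$, and
the last three have a nonnegative sum. Thus $B_3\le1-xy/12$. This completes
the proof of Eqs.~(\ref{real}), (\ref{l4}) and (\ref{main}).

The strict inequality means that no probe attains the limit. A similar loss of
maximizers by concentration occurs for perturbed paraboloids \cite{osq}. If
the response is isotropic, or if $\dd$ varies across the cloud, the argument
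of Sec.~2 gives $\tau\le b\int\rho|\vec E_a|^2d^3r$. Applying the scalar
constant of Ref.~\cite{foschi15} to each Cartesian component then yields
$\tau\le\sqrt2\,\tau_*$, which we do not claim to be sharp.

\section{Optimal density profile of an interacting BEC}

We first fix the probe. Among all clouds with given $N$ and $\bar\rho$, the
delay is largest for
\begin{equation}\label{opt}
\rho_{\rm opt}(\rr)=C\,[I(\rr)-\mu]_+,
\end{equation}
where $[\,\cdot\,]_+$ is the positive part. The constants $C,\mu>0$ can always
be chosen to match $N$ and $\bar\rho$. This is because $I$ is analytic and
square integrable but not integrable, so that $N/\bar\rho$ runs from $0$ to
$\infty$ as $\mu$ decreases from $\max I$ to $0$. For any competing cloud,
\begin{equation}
\int\rho I\,d^3r\le\mu N+\int\rho\,[I-\mu]_+d^3r
\le\mu N+\frac{N\bar\rho}{C}=\int\rho_{\rm opt}I\,d^3r ,
\end{equation}
with equality only for $\rho=\rho_{\rm opt}$. Equation (\ref{opt}) is the
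Thomas-Fermi profile \cite{dalfovo} of a repulsive condensate in a potential
proportional to $-I(\rr)$. An interacting BEC therefore takes the optimal
shape by itself in an optical dipole trap that copies the probe mode.

We now show that the limits are sharp. Choose the $z$ axis perpendicular to
$\re\dd$ and $\im\dd$, so that $w(\hat z)=1$. Take
$\vec a=g\,(1-\nn\nn)\dd/\sqrt w$, with normalized
$g\propto\exp(-n_\perp^2/2\theta^2)$ on the cap $n_z>1/2$. Introduce
$z_R=1/k\theta^2$, $\vec\xi=k\theta\,\rr_\perp$ and $\zeta=z/z_R$. After
rescaling $\vec n_\perp$ by $\theta$ in Eq.~(\ref{inc}), dominated convergence
gives
\begin{equation}\label{gauss}
\frac{I}{(k\theta)^2}\to I_G=\frac{e^{-\xi^2/(1+\zeta^2)}}{\pi(1+\zeta^2)}
\qquad(\theta\to0),
\end{equation}
uniformly for bounded $\xi$ and $\zeta$. Below, integrals without a stated
measure are over $d^2\xi\,d\zeta$. In particular $\int I_G^2=1/2$.

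For a cloud $\rho\propto h(\vec\xi,\zeta)$ with a fixed shape $h$ of bounded
support,
\[
\theta^4=\frac{\bar\rho}{k^3N}\,\frac{(\int h)^2}{\int h^2}.
\]
Thus $\theta\to0$ as $N/\bar\rho\lambda^3\to\infty$, and
\begin{equation}\label{eta}
\frac{\tau}{\tau_*}\to\eta[h]=\frac{\int hI_G}{\left(\frac12\int h^2\right)^{1/2}} .
\end{equation}
For $h=[I_G-\mu]_+$, monotone convergence gives $\eta\to1$ as $\mu\to0$. The
constant in Eq.~(\ref{main}) therefore cannot be lowered.

For two-sided illumination we replace $g$ by $[g(\nn)+g(-\nn)]/\sqrt2$. This
multiplies $I$ by $2\cos^2\Phi$, where $\Phi$ is the rapidly varying phase of
the beam. We modulate $h$ by the same factor. Both integrals in
Eq.~(\ref{eta}) then gain the factor $\langle4\cos^4\Phi\rangle=3/2$, so
$\sqrt{3/2}\,\tau_*$ is sharp as well.

A cloud of moderate length already comes close to the limit. Let
$\mu=1/\pi(1+Z^2)$, so that the cloud fills $|\zeta|<Z$, and put
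$\beta=(1+\zeta^2)/(1+Z^2)$. Its cross section is $-\pi(1+\zeta^2)\ln\beta$
and its scaled volume is
\begin{equation}\label{vol}
V=\frac{4\pi}{3}\Big(\frac{Z^3}{3}+2Z-2\arctan Z\Big).
\end{equation}
The transverse integrations give $\eta=J_1/\sqrt{\pi J_2}$, with
\begin{align}
J_1&=\int_{-Z}^{Z}\frac{(1-\beta)^2}{1+\zeta^2}\,d\zeta
=2\arctan Z-\frac{4Z}{1+Z^2}+\frac{2Z+2Z^3/3}{(1+Z^2)^2},\\
J_2&=\int_{-Z}^{Z}\frac{1-4\beta+3\beta^2-2\beta^2\ln\beta}{1+\zeta^2}\,d\zeta
\nonumber\\
&=2\arctan Z-\frac{8Z}{1+Z^2}+\frac{6Z+2Z^3+2V/\pi}{(1+Z^2)^2}.
\end{align}
These yield $\eta=0.81$ for $Z=3$ and $\eta=0.94$ for $Z=10$.

\section{Results and discussion}

In this section the probe is one-sided. Delays quoted for particular beams
refer to the Gaussian limit (\ref{gauss}). All numbers are evaluations of the
displayed formulas.

\subsection{Ideal, interacting and sharp edged clouds}

Suppose that the peak density $\rho_0$ is prescribed together with $N$. Since
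$\bar\rho\le\rho_0$, every cloud obeys
$\tau<\tau_0\equiv b\sqrt{kN\rho_0/2}$. For a given probe, the best cloud
$\rho_s$ now equals $\rho_0$ where $I>\mu$ and vanishes elsewhere. This is the
bathtub principle \cite{lieb}, and it follows by integrating
$(\rho_s-\rho)(I-\mu)\ge0$. The advantage of sharp edges noted in
Ref.~\cite{my} thus survives diffraction, provided that the edge follows a
surface of constant probe intensity. It depends on the constraint, however,
since the optimum (\ref{opt}) at fixed mean density is continuous.

For a Gaussian probe, the sharp edged cloud has
\[
\int hI_G=\int_{-Z}^Z(1-\beta)\,d\zeta=\frac{4Z^3}{3(1+Z^2)},\qquad
\int h^2=V .
\]
At $Z=3$ these equal $3.6$ and $52.37$, so $\tau>0.70\,\tau_0$. The best
constant at fixed peak density therefore lies between $0.70$ and $1$. We have
not determined its exact value.

An ideal condensate in a harmonic trap is Gaussian, with
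$\bar\rho=2^{-3/2}\rho_0$. For every trap anisotropy and every probe,
Eq.~(\ref{main}) gives
\begin{equation}\label{ideal}
\tau\le2^{-3/4}\tau_0<0.595\,\tau_0 .
\end{equation}

An interacting condensate in a harmonic trap has
$\rho=\rho_0[1-r_\perp^2/R^2-z^2/L^2]_+$, with $N=8\pi\rho_0R^2L/15$ and
$\bar\rho=4\rho_0/7$. A centered Gaussian probe is delayed by
\begin{equation}\label{tf}
\tau=b\rho_0\int_{-L}^{L}H\,dz,\qquad
H=\int_0^\infty[h_0-qt]_+e^{-t}dt=h_0-q+q\,e^{-h_0/q},
\end{equation}
where $h_0=1-z^2/L^2$ and $q=(z_R+z^2/z_R)/kR^2$.

Choose $L=3z_R$ and $kR^2=4z_R$, so that $h_0=1-\zeta^2/9$ and
$q=(1+\zeta^2)/4$. The integral form shows that $H$ is convex in $\zeta^2$.
Its mean over an interval is therefore at least its value at the mean of
$\zeta^2$. Dividing $0\le\zeta\le3$ into six equal intervals, we have
\[
\begin{array}{c|cccccc}
12\langle\zeta^2\rangle&1&7&19&37&61&91\\ \hline
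H>&0.7268&0.5766&0.3585&0.1727&0.0567&0.0056
\end{array}
\]
Thus $\int hI_G>1.896$, while $\int h^2=128\pi/35$. This gives
\begin{equation}\label{tfeta}
\tau>0.79\,\tau_*>0.597\,\tau_0 .
\end{equation}
By Eq.~(\ref{ideal}), a suitably elongated interacting condensate outperforms
{\it every} harmonically trapped ideal condensate with the same atom number
and peak density.

\subsection{Averaged group velocity}

For the harmonically trapped interacting condensate, define
$\langle v_g\rangle=2L/\tau$. Equation (\ref{tf}) implies $h_0-q\le H\le h_0$.
The mean of $q$ is smallest for $z_R=L/\sqrt3$, and for this probe
\begin{equation}\label{vg}
\frac23-\frac{2L}{\sqrt3\,kR^2}\le\frac{v_g(0)}{\langle v_g\rangle}\le\frac23 .
\end{equation}
The upper value is the elementary one dimensional average of a parabola. The
lower one bounds the entire effect of diffraction.

As in Ref.~\cite{my}, we take $N=10^6$ sodium atoms with scattering length
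$2.75$ nm, trap frequencies $\omega_r=(2\pi)69$ Hz and $\omega_z=(2\pi)21$ Hz,
and $\lambda=589$ nm. Then $R\approx14\,\mu$m, $L\approx46\,\mu$m and
$L/kR^2\approx0.022$. The ratio (\ref{vg}) lies between $0.64$ and $0.67$, to
be compared with the value $0.6$ read from the simulation in Ref.~\cite{my}.
With the estimate $v_g(0)=9$ m/s used there, $\langle v_g\rangle$ is between
$13.5$ and $14.1$ m/s. The parabolic profile alone thus accounts for only part
of the difference from the measured 17 m/s.

This condensate is well below the limit, since
$\tau/\tau_*\approx(35L/3\pi kR^2)^{1/2}\approx0.29$. At the same $N$ and
density, the shape used in Eq.~(\ref{tfeta}) has $R\approx5.8\,\mu$m and
$L\approx260\,\mu$m. It lengthens the delay by a factor of at least $2.7$. By
Eq.~(\ref{main}), no change of trap or of one-sided probe optics can gain more
than a factor of about $3.6$ at the same $N$, $\bar\rho$ and $\Omega$.

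\subsection{Finite pulses and decoherence}

The group delay (\ref{tau}) also limits the delay of finite pulses when
$\Gamma_{21}>0$. We use an energy balance argument of the type employed in
Ref.~\cite{omiller}. Equations (\ref{imk})--(\ref{smat}) give
\[
\|Sa\|^2=1+2\im(\nu^{-1})\,\|\Psi\|^2,\qquad T-1=i\langle Wa,\Psi\rangle .
\]
Since $|T|\le\|Sa\|$, the function $T$ is analytic and bounded by one for
$\im\Delta>0$. Moreover,
\begin{equation}\label{julia}
(1-|T|)^2\le|T-1|^2\le\tau\|\Psi\|^2\le\frac{\tau\,(1-|T|^2)}{2|\im\nu^{-1}|}.
\end{equation}

Send in a resonant pulse of unit energy, with envelope
$\sqrt{2\kappa}\,e^{\kappa t}$ for $t<0$ and zero afterwards. We compare the
output with a copy delayed by $t_d>0$ and damped by $e^{-\Gamma_{21}t_d}$. The
rms difference $\epsilon$ is given by
\begin{equation}
\epsilon^2=\int_{-\infty}^{\infty}
\frac{\kappa\,d\Delta}{\pi(\Delta^2+\kappa^2)}
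\left|T(\Delta)-e^{(i\Delta-\Gamma_{21})t_d}\right|^2 .
\end{equation}
The weight is the Poisson kernel for the point $\Delta=i\kappa$. Poisson's
formula and the Schwarz inequality therefore give
$|T(i\kappa)|\le e^{-X}+\epsilon$, where $X=(\kappa+\Gamma_{21})t_d$. At the
same point, Eq.~(\ref{nu}) gives $|\im\nu^{-1}|\ge t_d/X$. For
$\epsilon<1-e^{-X}$, Eq.~(\ref{julia}) then implies
\begin{equation}\label{pulse}
t_d\le\tau\,\frac X2\,\frac{1+e^{-X}+\epsilon}{1-e^{-X}-\epsilon}.
\end{equation}
For example, any cloud that delays the pulse with $X=1/2$ to an accuracy
$\epsilon=0.01$ has $t_d<1.06\,\tau_*$. No expansion in the detuning or the
optical depth is involved. The statement concerns pulses centered on Raman
resonance. It does not cover a detuned probe that is guided by the cloud
\cite{tarhan}.

\section{Conclusion}

We have solved the problem of maximizing the resonant EIT delay over all
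density profiles and all probe fields, at fixed atom number and mean density,
in the limit $N\gg\bar\rho\lambda^3$. The bounds $\tau_*$ for one-sided probes
and $\sqrt{3/2}\,\tau_*$ for arbitrary probes hold for clouds of any size
within the coarse grained vector wave equation. Tight focusing offers no gain.
The limit is approached by a weakly focused Gaussian beam in an interacting
condensate whose trap copies that beam. Sharp edges are optimal when the peak
density is fixed, and in that case we have located the best delay within a
factor of $0.70$.

The same overlap governs other collective effects. With
$\sigma_0=3\lambda^2/2\pi$, the mode-weighted optical depth
$\sigma_0\int\rho I\,d^3r$ of a one-sided beam has the sharp bound
$\frac32(N\bar\rho\lambda^3/\pi)^{1/2}$. The operator $\Omega^2WW^\dagger/4$
is the continuum form of the collective decay matrix of
Refs.~\cite{mok,rusconi}. Its largest eigenvalue therefore has the sharp bound
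$\gamma\,(27N\bar\rho\lambda^3/128\pi)^{1/2}$, whatever the shape of the
cloud.

\end{document}
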